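\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lio}{\mathscr L}
\newcommand{\Lfield}{\mathbb L}
\newcommand{\Eset}{\mathcal E}
\newcommand{\Bset}{\mathcal B}
\newcommand{\Nset}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\bbe}{\boldsymbol\beta}
\newcommand{\ba}{\mathbf a}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[The exponent spectrum of a rational map]
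{Mahler's Problem on Liouville Numbers:\\
The Exponent Spectrum of a Rational Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In his work on Mahler's problem about the set $\Lio$ of Liouville
numbers, Marques found a field $\Lfield$ such that a nonconstant
$R\in\R(X)$ sends $\Lio$ into $\Q\cup\Lio$ exactly when
$R\in\Lfield(X)$. For any other map he bounded the least irrationality
exponent of an irrational point of $R(\Lio)$. We find all the exponents
that occur, in every degree of approximation. For each $n\geq1$, the
values of Mahler's exponent $w_n$ at the transcendental points of
$R(\Lio)$ form an interval $[\omega_n(R),\infty]$, whose endpoint is
attained and is given by a Diophantine formula in $R$. The same values
occur above every open interval. We deduce a classification of the
rational maps that send Liouville numbers to $U$-numbers of type at
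most $n$ or algebraic numbers of degree at most $n$. For $n=1$, the
endpoint is a simultaneous approximation exponent of the coefficients
whenever it exceeds their number. For polynomials this threshold is
sharp.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $y\in\R$ and an integer $n\geq1$, \emph{Mahler's exponent} $w_n(y)$
is the supremum of the real numbers $w$ such that
\[
 0<|S(y)|\leq\norm S^{-w}
\]
for infinitely many $S\in\Z[Y]$ of degree at most $n$. Here $\norm S$
is the largest absolute value of a coefficient. An irrational $y$ has
irrationality exponent $\mu(y)=w_1(y)+1$, and the \emph{Liouville
numbers} form the set $\Lio$ on which this exponent is infinite.
Maillet \cite{Maillet} showed that nonconstant elements of $\Q(X)$
preserve $\Lio$, and Mahler \cite{Mahler} asked for all analytic
functions that do so.

Marques \cite{MarquesI} proved that a real-analytic solution must be
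rational, and then treated rational functions in \cite{MarquesII}. To
state his results, fix a nonconstant $R=P/Q$, with $P,Q\in\R[X]$
coprime and $Q$ monic. Let $D_R$ be its real domain, and put
\[
 r=\deg P,\qquad s=\deg Q,\qquad d_R=\max\{r,s\},\qquad n_R=r+s+1.
\]
Let $\bth\in\R^{n_R}$ list the coefficients of $P$ and the nonleading
coefficients of $Q$. Marques's field $\Lfield$ consists of the real
$\alpha$ such that, for each integer $N\geq1$, there is a $D$ for which
\begin{equation}\label{eq:field}
 1\leq q\leq H^D,\qquad |\alpha-p/q|\leq(Hq)^{-N}
\end{equation}
is solvable in integers for all large integers $H$. By
\cite[Theorem~1.2]{MarquesII}, the map $R$ sends the Liouville numbers
of $D_R$, or of one subinterval, into $\Q\cup\Lio$ if and only if
$\bth\in\Lfield^{n_R}$. Otherwise, by \cite[Theorem~1.3]{MarquesII},
every subinterval contains a Cantor set of $\xi\in\Lio$ with $R(\xi)$
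irrational and
\begin{equation}\label{eq:old}
 \mu(R(\xi))\leq10+2n_R(n_R-1)+2\nu_R+\nu_Rn_R(2d_R+1).
\end{equation}
Here $\nu_R$ is the least $N$ for which some coordinate of $\bth$ fails
the condition above. No bound independent of $R$ is possible
\cite[Proposition~10.1]{MarquesII}. For maps with algebraic
coefficients, the types of the $U$-numbers in $R(\Lio)$ were found in
\cite{MarquesU}.

These results decide whether a finite irrationality exponent occurs on
$R(\Lio)$. We determine \emph{which} exponents occur, for every $R$ and
for every $w_n$.

\subsection{The threshold of a rational map}

Say that a set of real numbers has \emph{polynomial gaps} if, for some
$D$, it meets $[H,H^D]$ for all large $H$. Given $n$ and a polynomial
$F(X,Y)$ with $\deg_YF\leq n$, write $F^*$ for the polynomial
$Q(X)^nF(X,R(X))$.

\begin{definition}
Let $\Bset_{n,m}(w)$ be the set of real $B\geq2$ for which there is a
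nonzero $F\in\Z[X,Y]$ with
\begin{equation}\label{eq:B}
 \deg_XF\leq m,\qquad \deg_YF\leq n,\qquad
 \norm F\leq B,\qquad \norm{F^*}\leq B^{-w}.
\end{equation}
The \emph{threshold} $\omega_n(R)$ is the supremum of the $w>0$ such
that $\Bset_{n,m}(w)$ has polynomial gaps for some $m$.
\end{definition}

Thus $\omega_n(R)$ measures how closely the graph of $R$ is followed,
throughout all large scales, by curves over $\Q$ of degree at most $n$
in $Y$. We shall see that $n\leq\omega_n(R)\leq\infty$.

\subsection{The spectrum and optimal escape}

\begin{theorem}[Exponent spectrum]\label{thm:spectrum}
Let $R\in\R(X)$ be nonconstant, let $n\geq1$, and let $V\subseteq D_R$
be a nonempty open interval. Then
\[
 \{w_n(R(\xi)):\xi\in V\cap\Lio,\ R(\xi)\text{ transcendental}\}
 =[\omega_n(R),\infty].
\]
Each value, including both endpoints, is taken on a Cantor set of such
$\xi$.
\end{theorem}

The case $n=1$ is the best possible form of \eqref{eq:old}.

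\begin{corollary}[Optimal escape]\label{cor:escape}
The irrationality exponents of the irrational points of $R(V\cap\Lio)$
form the interval $[\omega_1(R)+1,\infty]$. If $R\notin\Lfield(X)$,
then
\[
 \omega_1(R)+1\leq\max\{\nu_R,\ n_R+1\}.
\]
In that case there is a Cantor set $C\subseteq V\cap\Lio$ such that,
for every $\tau>\omega_1(R)+1$, the inequality $|R(\xi)-a/b|>b^{-\tau}$
holds for all $\xi\in C$, all $a\in\Z$ and all integers
$b\geq b_0(\tau)$.
\end{corollary}

There is also an exact criterion for bounding any collection of the
exponents at once. In particular, it characterizes the maps for which
$R(\Lio)$ contains an $S$-number, that is, a transcendental $y$ with
$w_n(y)=O(n)$.

\begin{theorem}[Simultaneous escape]\label{thm:joint}
Let $\Nset$ be a nonempty set of positive integers, and let $v_n\geq n$
be a real number for each $n\in\Nset$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.7em]
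\item For some $\xi\in(\Q\cup\Lio)\cap D_R$, the number $R(\xi)$ is
transcendental and $w_n(R(\xi))\leq v_n$ for all $n\in\Nset$.
\item Every nonempty open interval in $D_R$ contains a Cantor set of
Liouville numbers with this property.
\item For no $m\geq1$ and $\eps>0$ does
$\bigcup_{n\in\Nset,\,n\leq m}\Bset_{n,m}(v_n+\eps)$ have polynomial
gaps.
\end{enumerate}
\end{theorem}

\subsection{Classification by the coefficients}

Let $\Eset_n$ consist of the real algebraic numbers of degree at most
$n$ and the real $y$ with $w_n(y)=\infty$. The latter are the
$U$-numbers of type at most $n$, so $\Eset_1=\Q\cup\Lio$. The next
theorem extends Marques's classification from $n=1$ to every $n$. We
write $H(\bbe)$ for the absolute Weil height of $(1:\bbe)$.

\begin{theorem}[Classification in degree $n$]\label{thm:class}
For $n\geq1$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.7em]
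\item For every $w>0$, the set of $B$ for which some
$\bbe\in\overline\Q^{\,n_R}$ satisfies
\[
 [\Q(\bbe):\Q]\leq n,\qquad H(\bbe)\leq B,\qquad
 \norm{\bth-\bbe}\leq B^{-w}
\]
has polynomial gaps.
\item $\omega_n(R)=\infty$.
\item $R(\Lio\cap D_R)\subseteq\Eset_n$.
\item $R(\Lio\cap V)\subseteq\Eset_n$ for some nonempty open interval
$V\subseteq D_R$.
\end{enumerate}
\end{theorem}

For $n=1$, finite thresholds can also be compared with the
coefficients. Let $\kappa(R)$ be the supremum of the $w>0$ such that
the set of $B$ for which
\begin{equation}\label{eq:kappa}
 1\leq h\leq B,\qquad \norm{h\bth-\ba}\leq B^{-w}
\end{equation}
has a solution $(h,\ba)\in\Z\times\Z^{n_R}$ has polynomial gaps.

\begin{theorem}[The coefficient exponent]\label{thm:kappa}
One has
\[
 \kappa(R)\leq\omega_1(R)\leq\max\{\kappa(R),n_R\}.
\]
For polynomials the term $n_R$ cannot be lowered: if $d\geq1$ and
$1<v<w<d+1$, then some real polynomial $R$ of degree $d$ has
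$\kappa(R)\leq v$ and $\omega_1(R)\geq w$.
\end{theorem}

In these examples the good approximants to $R$ have degree $d+1$. This
is why the degree $m$ is left free in the definition of the threshold.

\subsection{Proof strategy}

The lower bound comes from specializing $F$ at a rational point close
to $\xi$. The main step is a converse,
Proposition~\ref{prop:inverse}. If $R(p/q)$ is well approximable at a
given scale for $q^{1-\eta}$ numerators $p$, then a single $F$ exists
at that scale, with arbitrarily small loss in the exponent. We first
show that, on a very short range of numerators, the approximations are
values of one polynomial vector. The divisor bound shows that most of
these values are almost primitive. The range can then be doubled
repeatedly, and the losses do not accumulate.

Auxiliary relations on short arcs go back to Bombieri--Pila \cite{BP}
and Huxley \cite{Huxley}, and were brought to Mahler's problem in
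\cite{MarquesI}. Passing to an exterior power at a gap between
successive minima is a device from Schmidt's proof of the Subspace
Theorem \cite{Schmidt}. The plan of reconstruction followed by a Cantor
construction at selected scales is that of \cite{MarquesII}. To run the
construction without loss we use the Kleinbock--Margulis estimate
\cite{KM}. As in Kleinbock's paper \cite{Kleinbock}, it lets one good
point control most of an interval.

\section{Lattices and polynomial vectors}

\noindent\textbf{Notation and conventions.}
The norm $\norm\cdot$ is the maximum of the absolute values of all
coordinates or coefficients, and $|K|$ is the Lebesgue measure of
$K\subseteq\R$. Implied constants may depend on $R$, degree bounds,
exponents and fixed intervals, but never on the scales $B$, $T$, $q$.
We use Gelfond's inequality $\norm{G_1G_2}\asymp\norm{G_1}\norm{G_2}$
for polynomials of bounded degree \cite[Appendix~A]{Bugeaud}. Constant
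factors in \eqref{eq:B} or \eqref{eq:kappa} do not affect $\omega_n$ or
$\kappa$, since we may multiply $B$ by a constant and decrease $w$
slightly.

Given $n$, put $L=nd_R$ and $\mathbf g=(P^iQ^{n-i})_{0\leq i\leq n}$.
If $F=\sum F_i(X)Y^i$, then $F^*=(F_0,\ldots,F_n)\cdot\mathbf g$.

\subsection{Successive minima}

For $y\in\R$ and $T\geq1$, define a linear map of determinant $T$ by
\[
 \Psi_T(y)(a_0,\ldots,a_n)
 =\bigl(T(a_0+a_1y+\cdots+a_ny^n),\,a_1,\ldots,a_n\bigr).
\]
The same symbol denotes its action on exterior powers. Let
$1\leq\lambda_1\leq\cdots\leq\lambda_{n+1}$ be the successive minima of
$\Psi_T(y)\Z^{n+1}$, and put $\delta_{n,T}(y)=\lambda_1$. Minkowski's
second theorem gives $\lambda_1\cdots\lambda_{n+1}\asymp T$. By
Mahler's theorem on compound bodies \cite[Chapter~IV]{Schmidt}, for
$1\leq k\leq n$ the first two minima of $\Psi_T(y)\bigwedge^k\Z^{n+1}$
are respectively
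\begin{equation}\label{eq:compound}
 \asymp\lambda_1\cdots\lambda_k
 \qquad\text{and}\qquad
 \asymp\lambda_1\cdots\lambda_{k-1}\lambda_{k+1}.
\end{equation}
These constants depend only on $n$.

For $y,y'$ in a bounded interval, the definition gives
\begin{equation}\label{eq:lipschitz}
 \delta_{n,T}(y')\leq\bigl(1+O(T|y-y'|)\bigr)\delta_{n,T}(y).
\end{equation}
For transcendental $y$ we have
\begin{equation}\label{eq:dictionary}
 \liminf_{T\to\infty}\frac{\log\delta_{n,T}(y)}{\log T}
 =\frac1{w_n(y)+1}.
\end{equation}
Indeed, $|S(y)|\leq\norm S^{-w}$ gives $\delta_{n,T}(y)\leq\norm S$ at
$T=\norm S^{w+1}$. Conversely, $\delta_{n,T}(y)\leq T^{1/(w+1)}$ gives
an $S$ with $\norm S\ll T^{1/(w+1)}$ and $0<|S(y)|\leq T^{-w/(w+1)}$.
Since $\delta_{n,T}$ is nondecreasing in $T$, we may restrict
\eqref{eq:dictionary} to powers of $2$. Recall that $w_n(y)\geq n$ for
every transcendental $y$, with equality for almost every $y$ by
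Sprind\v zuk's theorem \cite{Sprindzuk}.

\begin{lemma}[Nondivergence]\label{lem:KM}
For every bounded open interval $K$, every $y_1\in\overline K$, and all
$T\geq1$ and $\eps>0$,
\[
 \bigl|\{y\in K:\delta_{n,T}(y)\leq\eps\,\delta_{n,T}(y_1)\}\bigr|
 \leq C(n)\,\eps^{1/n}|K|.
\]
\end{lemma}

\begin{proof}
We use the following case of
\cite[Lemma~3.1, Proposition~3.2 and Theorem~5.2]{KM}. Let
$\Psi:\R\to\mathrm{GL}_{n+1}(\R)$ be a map whose minors are polynomials
of degree at most $n$, and let $0<\rho\leq1/(n+1)$. Suppose that
$\sup_{y\in K}\norm{\Psi(y)v}\geq\rho$ for every nonzero exterior
product $v$ of integer vectors. Then the $y\in K$ for which
$\Psi(y)\Z^{n+1}$ has first minimum less than $\eps$ form a set of
measure $O_n((\eps/\rho)^{1/n}|K|)$.

Take $\Psi=\delta_{n,T}(y_1)^{-1}\Psi_T$. The lattice at $y_1$ has
first minimum $1$. Minkowski's theorem, applied to its sublattices,
gives the hypothesis with $\rho$ depending only on $n$. Apply the
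estimate with $2\eps$.
\end{proof}

\subsection{Polynomial bases and their values}

\begin{lemma}[Polynomial bases]\label{lem:basis}
Let $M\geq1$ be an integer, let $T\geq1$, and let
$\mathbf G\in\R[X]^{n+1}$ have degree at most $L$ and norm $O(1)$.
There are $\ba_1,\ldots,\ba_{n+1}\in\Z[X]^{n+1}$ of degree less than
$M$, linearly independent over $\Q(X)$, and real numbers
$1\leq b_1\leq\cdots\leq b_{n+1}$ such that
\[
 \max\{\norm{\ba_j},\,T\norm{\ba_j\cdot\mathbf G}\}\leq b_j,
 \qquad b_1\cdots b_{n+1}\ll T^{1+L/M}.
\]
\end{lemma}

\begin{proof}
Give the space of $\ba\in\R[X]^{n+1}$ of degree less than $M$ the norm
$\max\{\norm\ba,T\norm{\ba\cdot\mathbf G}\}$. The map
$\ba\mapsto\ba\cdot\mathbf G$ sends the cube $[0,1]^{(n+1)M}$ into a
bounded subset of $\R^{M+L}$, which we cover by $O(T^{M+L})$ cubes of
side $1/T$. One of these has a preimage in $[0,1]^{(n+1)M}$ of volume
$\gg T^{-M-L}$, and a translate of that preimage lies in the unit ball.
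Hence the successive minima $1\leq c_1\leq\cdots\leq c_{(n+1)M}$ of the
integer lattice have product $\ll T^{M+L}$.

A subspace of $\Q(X)^{n+1}$ of dimension $j-1$ projects injectively
onto some $j-1$ coordinates. Its polynomial vectors of degree less than
$M$ therefore form a $\Q$-space of dimension at most $(j-1)M$. So we
can choose $\ba_j$ outside the $\Q(X)$-span of
$\ba_1,\ldots,\ba_{j-1}$, with norm at most $b_j:=c_{(j-1)M+1}$.
Finally, $(b_1\cdots b_{n+1})^M\leq\prod c_i$.
\end{proof}

Let $0<w<n$, and take $\mathbf G=\mathbf g$ and $T=B^{w+1}$. If $M$ is
large enough, then $b_1\leq B$ for all large $B$. Thus
$\omega_n(R)\geq n$.

The \emph{content} of a nonzero integer vector is the greatest common
divisor of its coordinates.

\begin{lemma}[Large contents are rare]\label{lem:content}
Let $\Omega$ be a vector, of fixed length, of integer polynomials of
degree at most $m$, where $m\geq1$. Suppose that their greatest common
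divisor in $\Z[X]$ is $1$. For $Z\geq1$ and $\eps>0$, an interval of
length $Z$ contains $O_{m,\eps}(\norm\Omega^\eps)$ integers $t$ for
which $\Omega(t)$ has content greater than $Z^{m^2}$.
\end{lemma}

\begin{proof}
The vector $\Omega$ vanishes at no complex point. Fix a nonzero
coordinate $\Omega_1$. If it is constant, put $\Delta=\Omega_1$.
Otherwise the product of $\mathbf c\cdot\Omega(z)$ over the roots $z$
of $\Omega_1$ is a nonzero polynomial of degree at most $m$ in
$\mathbf c$. Choose $\mathbf c$ with entries in $\{0,\ldots,m\}$ at
which it is nonzero, and let $\Delta$ be the resultant of $\Omega_1$
and $\mathbf c\cdot\Omega$. In both cases
$0<|\Delta|\ll\norm\Omega^{2m}$, and the content of each $\Omega(t)$
divides $\Delta$. By the divisor bound, only $O(\norm\Omega^\eps)$
contents occur.

Suppose that $m+1$ distinct integers $t_i$ of the interval give the
same content $e$. By Cramer's rule, $e$ divides the product of
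$\prod_{i<j}(t_j-t_i)$ with each coefficient of $\Omega$. These
coefficients have greatest common divisor $1$, so
$e\leq Z^{m(m+1)/2}\leq Z^{m^2}$. Each larger content therefore occurs
at most $m$ times.
\end{proof}

\section{Values at rational and Liouville numbers}

We prove the lower bound in a form that allows several degrees $n$. The
matching of scales is as in \cite[Section~3]{MarquesII}.

\begin{proposition}\label{prop:lower}
Let $\Nset$ be finite, let $u_n>0$ for $n\in\Nset$, and suppose that
$\bigcup_{n\in\Nset}\Bset_{n,m}(u_n)$ has polynomial gaps. For each
$\xi\in(\Q\cup\Lio)\cap D_R$ there is an $n\in\Nset$ such that either
$R(\xi)$ is algebraic of degree at most $n$, or $w_n(R(\xi))\geq u_n$.
\end{proposition}

\begin{proof}
Let $D$ be the exponent in the gap condition, and put $u=\max u_n$. For
each large integer $j$, choose a fraction $p/q$, not necessarily
reduced, with $q\geq j$ and $|\xi-p/q|\leq q^{-jD(u+1)}$. Choose
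$B\in[q^j,q^{jD}]$ in the union, together with the corresponding $n$
and $F$.

Divide $F$ by the greatest common divisor in $\Z[X]$ of its
coefficients $F_i$. By Gelfond's inequality, \eqref{eq:B} still holds
up to constants. Now $S(Y)=q^mF(p/q,Y)$ is a nonzero integer
polynomial, and
\[
 \norm S\ll B^{1+m/j},\qquad
 |S(R(\xi))|\ll q^m\bigl(B^{-u_n}+B|\xi-p/q|\bigr)\ll B^{-u_n+m/j},
\]
with constants independent of $j$. Let $j\to\infty$ along a subsequence
on which $n$ is constant.
\end{proof}

In particular, if $\xi\in(\Q\cup\Lio)\cap D_R$ and $R(\xi)$ is not
algebraic of degree at most $n$, then
\begin{equation}\label{eq:lower}
 w_n(R(\xi))\geq\omega_n(R).
\end{equation}

\section{Reconstruction without loss of exponent}

\begin{proposition}\label{prop:inverse}
Let $I\subseteq D_R$ be a nondegenerate compact interval, and let
$w>n$, $0<\sigma<1/(w+1)$ and $A\geq1$. There are $m\geq1$ and $\eta>0$
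such that the following holds for every sufficiently large integer $q$
and every $T\in[q^{1/2},q^A]$. If
\[
 \delta_{n,T}(R(t/q))\leq T^\sigma
\]
for at least $q^{1-\eta}$ integers $t\in qI$, then
$T^{1/(w+1)}\in\Bset_{n,m}(w)$.
\end{proposition}

\begin{proof}
Define $\gamma>0$ by $\sigma+(n+1)\gamma=1/(w+1)$, and set
\begin{gather*}
 M=\lceil4L/\gamma\rceil,\qquad m=(n+1)M,\qquad N=m+L+1,\\
 Z=q^{\gamma/(8m^2)},\qquad \eps=Z^{-1/(2N)}=q^{-2\eta}.
\end{gather*}
The last equality defines $\eta$, independently of $q$. We have
\begin{equation}\label{eq:parameters}
 Z^{(n+1)(M+L)}\leq Z^{m^2}\leq T^{\gamma/4},\qquad
 \eps^{-N}\leq T^{\gamma/4},\qquad \eps Z\geq Z^{1/2}.
\end{equation}
For real $t\in qI$ and $v$ in an exterior power of $\R^{n+1}$, write
$|v|_t=\norm{\Psi_T(R(t/q))v}$. Note that $|Q|\asymp1$ on $I$.

\smallskip\noindent\emph{A distinguished vector at each point.}
At each of the given integers $t$, some $k\leq n$ satisfies
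$\lambda_{k+1}>T^\gamma\lambda_k$. Otherwise all minima would be at
most $T^{1/(w+1)}$, although their product is $\asymp T$. For the least
such $k$, we have
$1\leq\lambda_1\cdots\lambda_k\leq T^{k(\sigma+n\gamma)}$. Pass to a
set $E$ of $\gg q^{1-\eta}/\log q$ of these integers on which $k$ is
constant and
\[
 \Pi\leq\lambda_1\cdots\lambda_k<2\Pi
\]
for a common $\Pi\leq T^{k(\sigma+n\gamma)}$. For $t\in E$, let $v_t$
be a nonzero element of $\bigwedge^k\Z^{n+1}$ minimizing $|\cdot|_t$.
It has content $1$ and $|v_t|_t\ll\Pi$. By \eqref{eq:compound},
\begin{equation}\label{eq:unique}
 v\in\textstyle\bigwedge^k\Z^{n+1},\quad |v|_t\leq\Pi T^{3\gamma/4}
 \quad\Longrightarrow\quad v\in\Z v_t.
\end{equation}

Bisect $qI$ repeatedly, each time keeping a closed half that contains
at least half of the remaining points of $E$. This gives intervals
$J_0\subset J_1\subset\cdots\subset J_{i_*}=qI$, with $i_*\geq1$, such
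that
\begin{equation}\label{eq:chain}
 Z\leq|J_0|<2Z,\qquad |J_{i+1}|=2|J_i|,\qquad
 \#(E\cap J_i)\geq4\eps|J_i|.
\end{equation}

\smallskip\noindent\emph{The shortest interval.}
Fix an integer $t_0\in J_0$ and apply Lemma~\ref{lem:basis} to
$\mathbf G(X)=\mathbf g((t_0+X)/q)$, whose coefficients are bounded.
Then
\[
 |\ba_j(t-t_0)|_t\ll Z^{M+L}b_j\qquad(t\in J_0).
\]
The determinant of the $\ba_j$ is a nonzero polynomial of degree less
than $m$. Hence the vectors $\ba_j(t-t_0)$ are independent at some
$t\in E\cap J_0$. At that point $\lambda_j\ll Z^{M+L}b_j$ for all $j$,
so
\[
 \prod_{j\leq k}Z^{M+L}b_j
 \ll\frac{Z^{(n+1)(M+L)}\,T^{1+\gamma/4}}
         {\lambda_{k+1}\cdots\lambda_{n+1}}
 \ll\Pi T^{\gamma/2}.
\]
Put $\widetilde\Omega(X)=\ba_1(X-t_0)\wedge\cdots\wedge\ba_k(X-t_0)$.
By \eqref{eq:unique}, $\widetilde\Omega(t)\in\Z v_t$ for every
$t\in E\cap J_0$.

Let $\Omega$ be the quotient of $\widetilde\Omega$ by the greatest
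common divisor in $\Z[X]$ of its coordinates. It has degree at most
$m$. Since $b_j\ll T^2$ and $|t_0|\ll q$, Gelfond's inequality gives
$\norm\Omega\leq q^{O(1)}$. Let $E'$ be the set of $t\in E$ such that
$\widetilde\Omega(t)\neq0$ and $\Omega(t)$ has content at most
$Z^{m^2}$. By Lemma~\ref{lem:content}, an interval of length $Z$
contains $O(Z^{1/4})$ points of $E\setminus E'$. Together with
\eqref{eq:parameters} and \eqref{eq:chain}, this gives
\begin{equation}\label{eq:dense}
 \#(E'\cap J_i)\geq2\eps|J_i|\qquad(0\leq i\leq i_*).
\end{equation}

\smallskip\noindent\emph{Doubling the interval.}
We show by induction that $\Omega(t)\in\Z v_t$ for all
$t\in E'\cap J_i$. This holds for $i=0$, because there $\Omega(t)$ is
an integer vector proportional to $v_t$. Suppose that it holds for some
$i<i_*$. The multiplier of $v_t$ is the content of $\Omega(t)$, up to
sign. Therefore
\begin{equation}\label{eq:reset}
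 |\Omega(t)|_t\leq Z^{m^2}|v_t|_t\ll\Pi T^{\gamma/4}
 \qquad(t\in E'\cap J_i).
\end{equation}
The constant here is independent of $i$, since no estimate from an
earlier step has been used.

By \eqref{eq:dense}, we can choose $N$ integers of $E'\cap J_i$ with
mutual distances $\gg\eps|J_{i+1}|$. The coordinates of
$Q(t/q)^n\Psi_T(R(t/q))\Omega(t)$ are polynomials in $t$ of degree at
most $m+L<N$. Lagrange interpolation at these integers and
\eqref{eq:reset} give
\begin{equation}\label{eq:extend}
 |\Omega(t)|_t\ll\eps^{-N}\Pi T^{\gamma/4}\leq\Pi T^{\gamma/2}
 \qquad\text{for all real }t\in J_{i+1}.
\end{equation}
Now \eqref{eq:unique} completes the induction. At the last step,
\eqref{eq:extend} holds on all of $qI$.

\smallskip\noindent\emph{Return to a single relation.}
Apply Lemma~\ref{lem:basis} again, this time with
$\mathbf G=\mathbf g$, and let $\ba_j,b_j$ denote the new data. Among
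$m$ rational points of $I$ fixed in advance, there is a point $x$ at
which the $\ba_j(x)$ are independent. The minima of
$\Psi_T(R(x))\Z^{n+1}$ then satisfy $\lambda_j\ll b_j$.

The vector $\Omega(qx)$ is nonzero and has bounded denominator. By
\eqref{eq:compound} and \eqref{eq:extend},
$\lambda_1^k\ll\Pi T^{\gamma/2}$. Consequently
\[
 b_1\ll\frac{T^{1+\gamma/4}}{\lambda_2\cdots\lambda_{n+1}}
 \ll T^{\gamma/4}\lambda_1\ll T^{\sigma+n\gamma+3\gamma/4}.
\]
For large $q$ this gives $b_1\leq B:=T^{1/(w+1)}$. The polynomial $F$
with $(F_0,\ldots,F_n)=\ba_1$ has $\norm F\leq B$ and
$\norm{F^*}\leq B/T=B^{-w}$.
\end{proof}

\section{A Cantor construction with prescribed exponent}

From now on $T$ runs over $2,4,8,\ldots$. Let $I$ be a nondegenerate
compact interval. For a family $\phi=(\phi_T)$ of positive continuous
functions on $I$, put
\[
 e_\phi(x)=\liminf_{T\to\infty}\frac{\log\phi_T(x)}{\log T}.
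\]
Call $\phi$ \emph{admissible} if the following conditions hold for some
$C_0,\alpha>0$.
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3em]
\item $\phi_T(x')\leq2\phi_T(x)$ whenever $|x-x'|\leq1/(C_0T)$.
\item For every open interval $K\subseteq I$, every
$x_1\in\overline K$ and every $\eps>0$,
\[
 |\{x\in K:\phi_T(x)\leq\eps\phi_T(x_1)\}|\leq C_0\eps^\alpha|K|.
\]
\item $e_\phi\geq1$ almost everywhere.
\item For all $0<\sigma<1$ and $A\geq1$, there is a sequence of
integers $q\to\infty$ along which only $o(q)$ integers $p\in qI$
satisfy $\phi_T(p/q)\leq T^\sigma$ for some $T\in[q^{1/2},q^A]$.
\end{enumerate}

\begin{proposition}\label{prop:cantor}
\textup{(a)} If $\phi^1\geq\phi^2\geq\cdots$ are admissible families,
then $I\cap\Lio$ contains a Cantor set on which $e_{\phi^j}\geq1$ for
all $j$.

\textup{(b)} Let $\phi$ be admissible, with $e_\phi>1$ almost
everywhere and $e_\phi<1$ on a dense set. Then $I\cap\Lio$ contains a
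Cantor set on which $e_\phi=1$.
\end{proposition}

\begin{proof}
In case (a), let $\mathcal Y$ be the set where $e_{\phi^j}\geq1$ for
all $j$. In case (b), put $\phi^j=\phi$ for all $j$, and let
$\mathcal Y$ be the set where $e_\phi>1$. In both cases $\mathcal Y$
has full measure. For one of the families $\phi$ and $0<\sigma<1$,
define
\begin{align*}
 G(\phi,\sigma,H)&=\{x\in\mathcal Y:\phi_T(x)>T^\sigma
                     \text{ for all }T\geq H\},\\
 O_N&=\bigcup_{q\geq2}\ \bigcup_{p\in\Z}\,(p/q,\ p/q+q^{-N}),\\
 O_N'&=\{x\in I:\phi_T(x)<T\text{ for some }T\geq N\}.
\end{align*}
Suppose that an open interval $J\subseteq I$ contains a point $x_0$ of
$G=G(\phi,\sigma,H)$, and let $N\geq1$. We claim that
\begin{equation}\label{eq:claim}
 |J\cap G\cap O_N|>0,\qquad\text{and in case (b) also}\qquad
 |J\cap G\cap O'_N|>0.
\end{equation}

Choose $\sigma=\sigma_0<\sigma_1<\sigma_2<1$. Summing (A2) over $T$
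gives a $c>0$ with the following property, for all large $H'$ and for
$i\in\{0,1\}$. If $\mathcal S$ is a set of scales $T\geq H'$, and some
$x_1\in\overline K$ satisfies $\phi_T(x_1)\geq T^{\sigma_{i+1}}$ for
all $T\in\mathcal S$, then
\begin{equation}\label{eq:spread}
 |\{x\in K:\phi_T(x)\leq2T^{\sigma_i}\text{ for some }T\in\mathcal S\}|
 \leq(H')^{-c}|K|.
\end{equation}
Fix such an $H'\geq\max\{H,N\}$ with $(H')^{-c}\leq1/2$ and
$\phi_T(x_0)\geq T^{\sigma_2}$ for $T\geq H'$. In case (b), require
also $\phi_T(x_0)\geq T$ for $T\geq H'$. Shrink $J$ around $x_0$ so
that $\phi_T>T^\sigma$ on $J$ for the finitely many $T\in[H,H')$.

\smallskip\noindent\emph{Approaching a rational point.}
Put $A=\max\{1,2N/c\}$, and take a large $q$ from the sequence given by
(A4) for $\sigma_1$ and $A$. At least $q|J|-2$ intervals
$[p/q,(p+1)/q]$ lie in $J$. If $\phi_T(p/q)\leq T^{\sigma_1}$ for some
$T\in[H',q^{1/2}]$, then $\phi_T\leq2T^{\sigma_1}$ on the whole of this
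interval, by (A1). By \eqref{eq:spread} for $J$ and $x_0$, this happens
for at most $q|J|/2$ of the intervals. In view of (A4), one of them
satisfies
\[
 \phi_T(p/q)>T^{\sigma_1}\qquad(H'\leq T\leq q^A).
\]

Let $K=(p/q,p/q+q^{-N})$. By \eqref{eq:spread} with $x_1=p/q$, the
inequalities $\phi_T>T^\sigma$ for $H'\leq T\leq q^A$ hold together on
at least half of $K$. Now apply \eqref{eq:spread} to $J$ and $x_0$,
with $q^A$ in place of $H'$. The inequalities for $T>q^A$ fail on a set
of measure at most $q^{-cA}|J|\leq q^{-2N}|J|<|K|/2$. This proves the
first part of \eqref{eq:claim}.

\smallskip\noindent\emph{Reaching the prescribed exponent.}
In case (b), the open set $J\cap O'_{H'}$ is nonempty by the density
assumption, and it omits $x_0$. Let $K$ be one of its components. The
endpoint $x_1$ of $K$ on the side of $x_0$ lies in
$J\setminus O'_{H'}$, so $\phi_T(x_1)\geq T$ for all $T\geq H'$. By
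\eqref{eq:spread}, $|K\cap G|\geq|K|/2$. Since $K\subseteq O'_N$, the
claim follows.

\smallskip\noindent\emph{The nested intervals.}
Put $s_j=j/(j+1)$. We construct increasing numbers $H_j$ and
generations of $2^{j-1}$ open intervals with disjoint closures, each
meeting $G_j=G(\phi^j,s_j,H_j)$. The first generation is the interior
of $I$, with $H_1$ large.

Let $J$ belong to generation $j$. By \eqref{eq:claim}, some open
interval $J'\subseteq J\cap O_j$ meets $G_j$ in positive measure. In
case (b), apply \eqref{eq:claim} once more to arrange also
$J'\subseteq O_j'$. Choose two points of $J'\cap G_j$. All the points
chosen in this generation lie in $\mathcal Y$, so they lie in $G_{j+1}$
if $H_{j+1}>2H_j$ is large enough. The two children of $J$ are
intervals around these points, of length less than $2^{-j}$ and with
disjoint closures in $J'$. We take them so small that on them
\begin{equation}\label{eq:uniform}
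 \phi^j_T>T^{s_j}\qquad(H_j\leq T<H_{j+1}).
\end{equation}

The points that lie in an interval of every generation form a Cantor
set. They belong to every $O_j$, so they are Liouville numbers. Since
the families decrease, \eqref{eq:uniform} gives $e_{\phi^j}\geq1$ on
this set for every $j$. In case (b) the points also belong to every
$O'_j$, so $e_\phi\leq1$.
\end{proof}

\section{The spectrum and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Clearly (ii) implies (i), and (i) implies (iii) by
Proposition~\ref{prop:lower}. Assume (iii). Inside the given interval,
choose a nondegenerate compact interval $I$ on which $R'\neq0$. Let
$\Nset_j$ consist of the first $j$ elements of $\Nset$, or of all of
them if there are fewer. Set
\begin{equation}\label{eq:phi}
 \phi^j_T(x)=\min_{n\in\Nset_j}\delta_{n,T}(R(x))^{v_n+1}.
\end{equation}
We check that $\phi^j$ is admissible. The map $R$ is bi-Lipschitz on
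$I$, so \eqref{eq:lipschitz} gives (A1). Condition (A2) follows from
Lemma~\ref{lem:KM}, because it is preserved by positive powers and
finite minima. Sprind\v zuk's theorem and \eqref{eq:dictionary} give
(A3).

For (A4), fix $\sigma<1$ and $A$. Choose $\eps>0$ such that
\[
 \frac\sigma{v_n+1}<\frac1{v_n+\eps+1}\qquad(n\in\Nset_j),
\]
and put $c=\frac12\min_{n\in\Nset_j}(v_n+\eps+1)^{-1}$. For each
$n\in\Nset_j$, apply Proposition~\ref{prop:inverse} with $w=v_n+\eps$
and with $\sigma/(v_n+1)$ in place of $\sigma$. We may use a common
$\eta$ and a common $m\geq\max\Nset_j$. By (iii), there are arbitrarily
large $H$ such that $[H,H^{2A/c}]$ meets none of the sets
$\Bset_{n,m}(v_n+\eps)$ with $n\in\Nset_j$.

Take $q=\lceil H^{1/c}\rceil$. For $T\in[q^{1/2},q^A]$ and
$n\in\Nset_j$, the number $T^{1/(v_n+\eps+1)}$ lies in $[H,H^{2A/c}]$.
Hence fewer than $q^{1-\eta}$ integers $p\in qI$ satisfy
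$\delta_{n,T}(R(p/q))^{v_n+1}\leq T^\sigma$. There are $O(\log q)$
pairs $(n,T)$, so (A4) holds.

Proposition~\ref{prop:cantor}(a) now supplies a Cantor set. Only
countably many of its points have algebraic image, and the remaining
points contain another Cantor set. By \eqref{eq:dictionary}, this
proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
By \eqref{eq:lower}, no value below $\omega_n(R)$ occurs. Let
$\omega_n(R)\leq w<\infty$. Then condition (iii) of
Theorem~\ref{thm:joint} holds for $\Nset=\{n\}$ and $v_n=w$. If $w=n$,
that theorem gives the required Cantor set.

If $w>n$, the preceding proof shows that
$\phi_T(x)=\delta_{n,T}(R(x))^{w+1}$ is admissible on some
$I\subseteq V$. Moreover, $e_\phi=(w+1)/(n+1)>1$ almost everywhere,
while $e_\phi=0$ on the dense set where $R$ is rational. Apply
Proposition~\ref{prop:cantor}(b) and discard algebraic images as
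before. On the resulting Cantor set, $w_n(R(\xi))=w$ by
\eqref{eq:dictionary}.

For $w=\infty$ we use the category argument of \cite{AS}. The set
$V\cap\Lio\cap R^{-1}(\Lio)$ is a dense $G_\delta$ in $V$, so it
contains a Cantor set.
\end{proof}

\subsection{Approximation of the coefficients by algebraic points}

For a complex vector $\bbe$ of length $n_R$, let $P_{\bbe}$ and
$Q_{\bbe}$ be obtained from $P$ and $Q$ on replacing $\bth$ by $\bbe$.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By \eqref{eq:lower}, (ii) implies (iii). Clearly (iii) implies (iv),
and (iv) implies (ii) by Theorem~\ref{thm:spectrum}.

Assume (i), and take $B$ and $\bbe$ as there. All conjugates of $\bbe$
have norm at most $B^n$, and $c\bbe$ is integral for some positive
integer $c\leq B^n$. The product
\[
 F=\prod_{\bbe'}c\,\bigl(Q_{\bbe'}(X)Y-P_{\bbe'}(X)\bigr)
\]
over the conjugates $\bbe'$ is a nonzero element of $\Z[X,Y]$, with
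$\deg_XF\leq L$ and $\deg_YF\leq n$. It satisfies $\norm F\ll B^{2n^2}$,
and the factor $\bbe'=\bbe$ gives $\norm{F^*}\ll B^{2n^2-w}$. Since $w$
is arbitrary, (ii) follows.

Assume (ii). Fix distinct rationals $x_1,\ldots,x_{n_R}\in D_R$. As in
\cite[Lemma~4.1]{MarquesII}, the equations
$P_{\bbe}(x_i)=y_iQ_{\bbe}(x_i)$ form a square linear system in $\bbe$
that is nonsingular at $y_i=R(x_i)$. Indeed, a solution $(U,W)$ of the
homogeneous system has $\deg U\leq r$ and $\deg W<s$, and $UQ-WP$ has
$r+s+1$ zeros. Thus $Q$ divides $W$, which forces $U=W=0$. The solution
is therefore $\bbe=\Phi(y_1,\ldots,y_{n_R})$, where $\Phi$ is a fixed
rational map over $\Q$, regular at $(R(x_i))_i$ with value $\bth$.

Let $w$ be large, and choose $m$ such that $\Bset_{n,m}(w)$ has
polynomial gaps. Take a large $B$ in this set and a corresponding $F$,
divided by its factors in $\Z[X]$ as in Proposition~\ref{prop:lower}.
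Each $F(x_i,Y)$ is nonzero, has bounded denominator, and is $O(B^{-w})$
at $R(x_i)$. It therefore has a root $y_i$ of degree at most $n$ and
height $\ll B$ with $|y_i-R(x_i)|\ll B^{-w/n}$. For
$\bbe=\Phi(y_1,\ldots,y_{n_R})$ we obtain
\begin{equation}\label{eq:beta}
 [\Q(\bbe):\Q]\leq n^{n_R},\qquad H(\bbe)\ll B^{c_1},\qquad
 \norm{\bth-\bbe}\ll B^{-w/n},
\end{equation}
where $c_1$ is independent of $w$ and $m$.

It remains to lower the degree. The coefficients of
$Q_{\bbe}^nF(X,P_{\bbe}/Q_{\bbe})$ lie in $\Q(\bbe)$ and have height
$\ll B^{1+nc_1}$. Comparison with $F^*$ shows that their absolute
values are $\ll B^{1-w/n}$. A nonzero algebraic number $z$ has
$|z|\geq H(z)^{-\deg z}$. Hence these coefficients vanish if
$w/n-1>(1+nc_1)n^{n_R}$ and $B$ is large.

Thus $P_{\bbe}/Q_{\bbe}$ and all its conjugates are roots of
$F(X,\cdot)$. For large $B$ the polynomials $P_{\bbe}$ and $Q_{\bbe}$
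are coprime, and $Q_{\bbe}$ is monic. Distinct conjugates of $\bbe$
therefore give distinct roots, so $[\Q(\bbe):\Q]\leq n$. As $w$ is
arbitrarily large, \eqref{eq:beta} gives (i).
\end{proof}

\begin{corollary}[Algebraic coefficients]
If $\Q(\bth)$ is a number field of degree $e$, then $\omega_n(R)=n$ for
$n<e$, and $\omega_n(R)=\infty$ for $n\geq e$.
\end{corollary}

\begin{proof}
For $n\geq e$, take $\bbe=\bth$ in Theorem~\ref{thm:class}. For $n<e$,
choose $t\in\Q$ at which the $e$ conjugates of $R$ take distinct finite
values. Then $R(t)$ has degree $e$. By Schmidt's theorem
\cite[Chapter~VI]{Schmidt}, a real algebraic number of degree greater
than $n$ has $w_n=n$. Now apply \eqref{eq:lower} with $\xi=t$.
\end{proof}

\subsection{The irrationality exponent}

\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:kappa}]
A solution of \eqref{eq:kappa} gives $U,W\in\Z[X]$, with $W\neq0$, such
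that $\norm{U-hP}$ and $\norm{W-hQ}$ are at most $B^{-w}$. Then
$F=WY-U$ has $\norm F\ll B$ and $\norm{F^*}\ll B^{-w}$. Hence
$\kappa(R)\leq\omega_1(R)$.

Conversely, let $w>n_R$ and let $B\in\Bset_{1,m}(w)$ be large. After
removing a common factor, we have coprime $U,W\in\Z[X]$ of degree at
most $m$ with
\[
 \norm U,\norm W\ll B,\qquad \norm{WP-UQ}\ll B^{-w}.
\]
The leading terms of $WP$ and $UQ$ must have the same degree, so
$\deg U=r+k$ and $\deg W=s+k$ for an integer $k$. Since $P$ and $Q$ are
coprime, the linear map $(U_1,W_1)\mapsto W_1P-U_1Q$ is injective on
real pairs with $\deg W_1<s$. For such pairs of bounded degree,
\begin{equation}\label{eq:injective}
 \norm{(U_1,W_1)}\ll\norm{W_1P-U_1Q}.
\end{equation}
As $\norm{(U,W)}\geq1$, this excludes $k<0$.

Suppose that $k\geq1$. Consider the Sylvester map
$(G_1,G_2)\mapsto WG_1-UG_2$ on pairs with $\deg G_1<r+k$ and
$\deg G_2<s+k$. Its determinant is a nonzero integer. Complete the $k$
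pairs $(X^iP,X^iQ)$, $0\leq i<k$, to a fixed basis. Their images have
norm $\ll B^{-w}$, and the other $r+s+k$ images have norm $\ll B$. Thus
$1\ll B^{r+s+k-wk}$. This is impossible for large $B$, because
$w>r+s+1$.

Hence $k=0$. Let $h$ be the leading coefficient of $W$, which we may
take positive. Applying \eqref{eq:injective} to $(U-hP,W-hQ)$ gives
\eqref{eq:kappa} up to constants. So $\kappa(R)\geq w$ whenever
$n_R<w<\omega_1(R)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:escape}]
The first assertion follows from Theorem~\ref{thm:spectrum} and
\eqref{eq:lower}.

Suppose that $\kappa(R)>N-1$ for an integer $N\geq1$. Choose $w$ with
$N-1<w<\kappa(R)$, and $j\geq1$ with $j(w-N+1)\geq N$. For some $D$ and
every large $H$, the system \eqref{eq:kappa} has a solution with
$B\in[H^j,H^{jD}]$. Then
\[
 \norm{\bth-\ba/h}\leq B^{-(w-N+1)}h^{-N}\leq(Hh)^{-N},
\]
so every coordinate of $\bth$ satisfies \eqref{eq:field} at order $N$.
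It follows that $\kappa(R)\leq\nu_R-1$, and the inequalities just
proved give the stated bound.

Finally, let $C$ be the Cantor set constructed from \eqref{eq:phi} with
$\Nset=\{1\}$ and $v_1=\omega_1(R)$. If $\xi\in C$ and
$|R(\xi)-a/b|\leq b^{-\tau}$, then $\delta_{1,T}(R(\xi))\leq b$ for the
scale $T\in(b^\tau/2,b^\tau]$. When $\tau>v_1+1$, this contradicts
\eqref{eq:uniform} for all $b$ beyond a bound independent of $\xi$.
\end{proof}

\section{Sharpness of the coefficient bounds}

\subsection{Every threshold occurs}

Let $d\geq1$ and $1\leq w<\infty$. Define $\beta$ by a continued
fraction whose partial quotients and convergent denominators satisfy
$a_{j+1}=\lceil q_j^{w-1}\rceil$. Then $q_{j+1}\asymp q_j^w$, so
$w_1(\beta)=w$ and the set of the $q_j$ has polynomial gaps. For
$R=X^d+\beta$, the convergents give $\kappa(R)\geq w$, while
\eqref{eq:lower} at $\xi=0$ gives $\omega_1(R)\leq w$. Hence
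$\kappa(R)=\omega_1(R)=w$.

If $w$ is an integer, the bound $|\beta-a/h|\gg h^{-w-1}$ gives
$\nu_R\leq w+1$. Since $\kappa(R)\leq\nu_R-1$, equality holds. The term
$\nu_R$ in Corollary~\ref{cor:escape} is therefore attained. For $d=1$
the least exponent is $\nu_R$, whereas \eqref{eq:old} gives the bound
$8\nu_R+14$.

\subsection{Approximants of higher degree}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:kappa}]
Identify polynomials of degree at most $d$ with points of $\R^{d+1}$.
Fix an integer $D\geq2$ such that
\[
 w(1+1/D)<d+1,\qquad 1/D<(v-1)/3,
\]
and then a sufficiently small $\rho_0>0$. Call a closed cube
$K\subseteq[1,2]^{d+1}$ of side $\rho\leq\rho_0$ \emph{safe} if
\begin{equation}\label{eq:safe}
 \norm{hR-S}\geq h^{-v}
\end{equation}
for all $R\in K$, all $S\in\Z[X]$ and all integers $h$ with
$\rho_0^{-1/2}<h\leq\rho^{-1/2}$. A cube of side $\rho_0$ is safe. We
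show that a safe cube $K$ contains a smaller safe cube, all of whose
points are close to one rational function over $\Q$.

\smallskip\noindent\emph{The candidates.}
Put $N=\lceil4/\rho\rceil$. Choose $S_0\in\Z^{d+1}$ with
$S_0+[-1,2]^{d+1}\subseteq NK$, and a prime $\ell\in[N^D,2N^D]$. For
$1\leq p<\ell$, take an integer $c$ with
$cp^{d+1}\equiv1\pmod{\ell^{d+1}}$, and define $R_p$ by
\[
 NR_p\in S_0+[0,1)^{d+1},\qquad
 NR_p\equiv c\sum_{i=0}^d\frac{p^i}{\ell^{i+1}}X^{d-i}\pmod{\Z[X]}.
\]
The product of the sum with $\ell X-p$ is $X^{d+1}-(p/\ell)^{d+1}$.
With $W=N(\ell X-p)$, we therefore have $WR_p=U-\ell^{-d-1}$ for some
$U\in\Z[X]$. Let $K_p\subseteq K$ be the cube with center $R_p$ and
side $\rho'=N^{-1}\ell^{-d-2}$. Every $R\in K_p$ satisfies
\begin{equation}\label{eq:example}
 \norm U,\norm W\leq5N\ell,\qquad
 \norm{WR-U}\leq2\ell^{-d-1}\leq(5N\ell)^{-w}.
\end{equation}
The leading coefficient of $R_p$ is $u/(N\ell)$, where $u$ lies in a
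fixed set of $\ell$ consecutive integers and
$u\equiv p^{-d-1}\pmod\ell$. As $p$ varies, $u$ takes at least
$(\ell-1)/(d+1)$ values.

\smallskip\noindent\emph{One candidate is safe.}
If $K_p$ is not safe, then \eqref{eq:safe} fails for some $R\in K_p$,
some $S$, and some $h$ with $\rho^{-1/2}<h\leq(\rho')^{-1/2}$. The
integer polynomial
\[
 hU-WS=W(hR-S)-h(WR-U)
\]
is nonzero, since its value at $p/\ell$ is $h\ell^{-d-1}$. Hence
$1\leq2N\ell h^{-v}+2h\ell^{-d-1}$. The last term is at most
$2N^{1/2}\ell^{-d/2}\leq1/2$, so $h\leq h_*:=(4N\ell)^{1/v}$. By the
choice of $D$, we have $h_*=o(\ell)$ as $\rho_0\to0$. In particular
$h\rho'\leq h^{-v}$, and the leading coefficients give
\begin{equation}\label{eq:bad}
 \Bigl|\frac{hu}{N\ell}-a\Bigr|\leq2h^{-v}
 \qquad\text{for some }a\in\Z.
\end{equation}

We count the $u$ for which this can happen. First let $h\in[b,2b)$,
with $\rho^{-1/2}\leq b\leq\ell^{1/3}$. The rational numbers $a/h$ lie
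in an interval of length $O(\rho)$ and are $(2b)^{-2}$-separated, so
there are $O(\rho b^2)$ of them. Each accounts for
$O(N\ell b^{-1-v}+1)$ values of $u$. Summing over dyadic blocks gives
$O(\ell\rho^{(v-1)/2}+\ell^{2/3})$ values.

Next let $\ell^{1/3}<h\leq h_*$. By \eqref{eq:bad}, $hu$ is congruent
modulo $\ell$ to an integer of absolute value at most $2N\ell h^{-v}$.
As $h<\ell$, this integer and $h$ determine $u$. Summing over $h$ gives
$O(N\ell^{1-(v-1)/3}+h_*)$ further values. Both counts are $o(\ell)$ as
$\rho_0\to0$, so some $K_p$ is safe.

\smallskip\noindent\emph{The limit.}
Iteration gives nested safe cubes shrinking to a polynomial $R$ of
degree $d$. The successive numbers $5N\ell$ tend to infinity, and each
is at most a fixed power of the preceding one. Thus \eqref{eq:example}
gives $\omega_1(R)\geq w$. Also \eqref{eq:safe} holds for all large
$h$. Passing to a fixed multiple of $(h,S)$ shows that
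$\norm{hR-S}\gg h^{-v}$ for all $h\geq1$, whence $\kappa(R)\leq v$.
\end{proof}

\section{Scope of the results}

Theorem~\ref{thm:spectrum} applies to every nonconstant real rational
map, and describes its transcendental values at Liouville numbers. It
does not decide whether algebraic values occur. In particular, the
condition on rational fibers in \cite[Corollary~1.4]{MarquesII} is
still needed for the exact inclusion $R(\Lio\cap D_R)\subseteq\Lio$.

\subsection*{Further questions}
We have shown that the term $n_R$ in Theorem~\ref{thm:kappa} is sharp
when $s=0$. Is it sharp for every pair $(r,s)$? The proof suggests
looking for many pairs of integer polynomials of degrees $(r+1,s+1)$
with large height and very small resultant. One may also ask for a
quantitative form of Theorem~\ref{thm:class} for $n\geq2$, expressing a
large finite $\omega_n(R)$ through approximation to $\bth$ by algebraic
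points.

\end{document}
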